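\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Zer}{Zer}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
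\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Betti numbers of sign conditions on a variety]
{Sharp refined bounds on the Betti numbers of sign conditions on a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a real closed field $\R$, consider a chain of real varieties
$\R^k=V_0\supset V_1\supset\cdots\supset V_\ell$ in which $V_i$ has real dimension at most $k_i$ and is cut out of $V_{i-1}$ by polynomials of degree at most $d_i$, where $d_1\le\cdots\le d_\ell$ and $k=k_0\ge\cdots\ge k_\ell$. We show that the Betti numbers of the realizations on $V_\ell$ of all sign conditions on $s$ polynomials of degree at most $d$ add up to at most
\[
8^k\,\prod_{i=1}^{\ell}d_i^{k_{i-1}-k_i}\;\sum_{j=0}^{k_\ell}\binom{2s+j}{j}d^jd_\ell^{k_\ell-j}.
\]
This is optimal up to a factor $O(1)^k$ for all values of the parameters, and it proves a conjecture of Barone and Basu. It also improves their bound on the number of connected components, replacing a factor $O(k)^{2k}$ by $O(1)^k$ and removing a hypothesis on the gaps between the degrees.

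We also prove a bound in terms of the Hilbert function $H_V$. In particular, a real variety $V\subset\R^k$ defined in degree $d_0$ has total Betti number at most $O(1)^k\,k!\,H_V(d_0)$, and the factor $k!$ is necessary. This yields bounds that are linear in the degree of the variety, and proves a conjecture of Basu and Sombra for all Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\R$ is a real closed field with algebraic closure $\C$, and $\Zer(\cQ,\R^k)$ is the set of common zeros in $\R^k$ of a set of polynomials $\cQ$. We fix a family $\cP\subset\R[X_1,\dots,X_k]$ of $s\ge0$ polynomials, and positive integers $d_P,d$ with $\deg P\le d_P\le d$ for all $P\in\cP$. Each \emph{sign condition} $\sigma\in\{0,1,-1\}^{\cP}$ has a \emph{realization}
\[
\RR(\sigma,V)=\{x\in V\mid \sign P(x)=\sigma(P)\text{ for all }P\in\cP\}
\]
on a real variety $V\subset\R^k$. Homology is taken with coefficients in an arbitrary fixed field. We write $b_i(S)$ for the Betti numbers of a semi-algebraic set $S$ and $b(S)$ for their sum, and we put
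\[
\BB_0(\cP,V)=\sum_\sigma b_0(\RR(\sigma,V)),\qquad
\BB(\cP,V)=\sum_\sigma b(\RR(\sigma,V)).
\]
Thus $\BB(\emptyset,V)=b(V)$. Our aim is to determine how large $\BB(\cP,V)$ can be when the equations of $V$ and the members of $\cP$ have different degrees.

\subsection{History and prior results}

By the work of Ole{\u\i}nik and Petrovski{\u\i} \cite{OP}, Thom \cite{Thom} and Milnor \cite{Milnor}, a variety $V\subset\R^k$ defined in degree $d$ has $b(V)\le O(d)^k$. If in addition $\dim V\le k'$ and $s\geq 1$, then $\BB(\cP,V)\le s^{k'}O(d)^k$, by a theorem of Basu, Pollack and Roy \cite{BPR}.

Barone and Basu \cite{BB1} separated the degree $d_0$ of the equations of $V$ from the degrees in $\cP$. With $d_{\mathcal I}=\prod_{P\in\mathcal I}d_P$ and $M_{\mathcal I}=\max(\{2d_0\}\cup\{d_P\mid P\in\mathcal I\})$, they bound $\BB_0(\cP,V)$ by
\begin{equation}\label{eq:BB1}
\sum_{\substack{\mathcal I\subset\cP\\ j=\#\mathcal I\le k'}}
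4^j\left(\binom{k+1}{k'-j}(2d_0)^{k-k'}d_{\mathcal I}M_{\mathcal I}^{k'-j}+2(k-j+1)\right).
\end{equation}
In \cite{BB2} they went on to prove a real analogue of the B\'ezout inequality. Let $V_i=\Zer(\{Q_1,\dots,Q_i\},\R^k)$, where $\deg Q_i\le d_i$, $\dim V_i\le k_i$ and $k_0=k$. Assume that $2\le d_1\le d_2$, that $(k+1)d_i\le d_{i+1}$ for $2\le i<\ell$, and that $(k+1)d_\ell\le d$. Then, for $s\ge1$,
\begin{equation}\label{eq:BB2}
\BB_0(\cP,V_\ell)\le O(1)^\ell\,O(k)^{2k}\,(sd)^{k_\ell}\prod_{i=1}^\ell d_i^{k_{i-1}-k_i},
\end{equation}
and $b_0(V_\ell)$ obeys the same bound with $d_\ell$ in place of $sd$. They conjectured that both bounds hold for the sum of all the Betti numbers. Basu and Rizzie \cite{BR} obtained such an extension for degree sequences of length at most two, and recorded the general case as open.

A second line of work seeks to replace the product of degrees in \eqref{eq:BB2} by the degree of a complex variety, which may be much smaller. Basu and Sombra \cite[Conjecture 2.10]{BS} conjectured a bound of this kind for $b_0$, and Walsh \cite{Walsh} proved a variant of it. Bounds that depend on the degree but not on $k$ were given by Laszlo and Viterbo \cite{LV} for non-singular varieties, and by Basu and Parida \cite{BP} for $\BB_0$.

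\subsection{Main results}

Define integers $c_j=c_j(\cP)$ by
\begin{equation}\label{eq:c}
\sum_{j\ge0}c_jz^j=\frac1{1-z}\prod_{P\in\cP}\left(1+\frac{2d_Pz}{1-(d_P-1)z}\right).
\end{equation}
Each factor of the product is coefficientwise at most $(1-dz)^{-2}$, so
\begin{equation}\label{eq:cbound}
c_j\le\binom{2s+j}{j}d^j.
\end{equation}

\begin{theorem}\label{thm:main}
Let $1\le d_1\le\cdots\le d_\ell$ and $k=k_0\ge k_1\ge\cdots\ge k_\ell\ge0$ be integers. For $1\le i\le\ell$ let $\cQ_i\subset\R[X_1,\dots,X_k]$ be a finite set of polynomials of degree at most $d_i$, and suppose that $V_i=\Zer(\cQ_1\cup\cdots\cup\cQ_i,\R^k)$ has real dimension at most $k_i$. Then
\begin{equation}\label{eq:exact}
\BB(\cP,V_\ell)\le\sum_{\tau}c_{\tau_\ell}(\cP)\prod_{i=1}^\ell(2d_i-1)^{\tau_{i-1}-\tau_i},
\end{equation}
where $\tau$ runs over the integer sequences $k=\tau_0\ge\tau_1\ge\cdots\ge\tau_\ell\ge0$ with $\tau_i\le k_i$. For $\ell=0$ this reads $\BB(\cP,\R^k)\le c_k(\cP)$. For $\ell\ge1$ we also have
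\begin{equation}\label{eq:simple}
\BB(\cP,V_\ell)\le 8^k\,\Delta\sum_{j=0}^{k_\ell}\binom{2s+j}{j}d^jd_\ell^{k_\ell-j},
\qquad\text{where }\Delta=\prod_{i=1}^\ell d_i^{k_{i-1}-k_i}.
\end{equation}
\end{theorem}

Taking $s=0$ and $d=1$ gives $b(V_\ell)\le O(1)^k\Delta\,d_\ell^{k_\ell}$. Taking $s\ge1$ and $d\ge d_\ell$ gives
\[
\BB(\cP,V_\ell)\le 8^k\Delta\binom{2s+k_\ell+1}{k_\ell}d^{k_\ell}\le O(1)^k\Delta\,(sd)^{k_\ell}.
\]
These two inequalities prove the conjecture of \cite{BB2}.

For the second theorem, let $H_V(m)$ be the dimension of the space of functions on $V$ given by polynomials of degree at most $m$. This is the affine Hilbert function of $V$.

\begin{theorem}\label{thm:hilbert}
Let $V\subset\R^k$ be a real variety of dimension at most $k'$, defined by polynomials of degree at most $d_0$, where $d_0\ge1$. Then
\[
\BB(\cP,V)\le 2^k(k+1)!\;H_V(d_0)\sum_{j=0}^{k'}\frac{c_j(\cP)}{(2d_0-1)^j}.
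\]
In particular, $b(V)\le(k'+1)\,2^k(k+1)!\,H_V(d_0)$.
\end{theorem}

\begin{corollary}\label{cor:degree}
If moreover $V$ lies in an algebraic subset of $\C^k$ of pure dimension $p$ and degree $D$, then
\[
\BB(\cP,V)\le(p+1)\,2^k(k+1)!\;D\sum_{j=0}^{p}\binom{2s+j}{j}d^jd_0^{p-j}
=O_k\bigl(D\,(d_0+sd)^p\bigr).
\]
\end{corollary}

\subsection{A few remarks}

\begin{remark}
Take $\ell=1$, and write $d_0,k'$ for $d_1,k_1$ and $e=2d_0-1$. The right side of \eqref{eq:exact} is $e^{k-k'}$ times the coefficient of $z^{k'}$ in $(1-ez)^{-1}\sum_j c_jz^j$. Expanding the product in \eqref{eq:c} over the subsets of $\cP$, we get
\[
\BB(\cP,V)\le\sum_{\substack{\mathcal I\subset\cP\\ j=\#\mathcal I\le k'}}
2^j\binom{k'+1}{k'-j}(2d_0-1)^{k-k'}d_{\mathcal I}M_{\mathcal I}^{k'-j}.
\]
This is smaller than \eqref{eq:BB1} term by term, although it bounds all the Betti numbers.
\end{remark}

\begin{remark}
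Equality can occur in \eqref{eq:exact}. For $V=\R^k$ and $d=1$ the bound is $\sum_{j\le k}2^j\binom sj$, the number of faces of a generic arrangement of $s$ hyperplanes. The next example shows that \eqref{eq:simple} is sharp up to a factor $O(1)^k$ for every choice of the parameters (with $d=1$ when $s=0$), already for $\BB_0$.
\end{remark}

\begin{example}
Fix $j\le k_\ell$. Split the first $k-j$ variables into $\ell$ blocks, of sizes $k_{i-1}-k_i$ for $i<\ell$ and $k_{\ell-1}-j$ for $i=\ell$. Let $\cQ_i$ consist of the polynomials $\prod_{h=1}^{d_i}(X_r-h)$ with $X_r$ in the $i$-th block. Then $V_\ell$ is a disjoint union of $\Delta d_\ell^{k_\ell-j}$ copies of $\R^j$. For $j\geq 1$ we choose $\cP$ in the last $j$ variables, as follows.

If $s\ge j$, let each member of $\cP$ be a product of $d$ generic affine functions. Each copy of $\R^j$ then carries at least $\binom{sd}{j}\ge(sd/j)^j$ components, while $\binom{2s+j}{j}\le(9s/j)^j$. If $1\le s<j$ and $d\ge2$, let one member of $\cP$ be $\sum_{r>k-j}\prod_{1\le h\le d/2}(X_r-h)^2$. Each copy then carries at least $(d/3)^j$ components, which is trivially true for $d=1$ as well, while $\binom{2s+j}{j}\le8^j$. In both cases, and also for $j=0$,
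\[
\BB_0(\cP,V_\ell)\ge24^{-j}\Delta\binom{2s+j}{j}d^jd_\ell^{k_\ell-j}.
\]
Now choose the $j$ that gives the largest term in \eqref{eq:simple}. For $s=0$ and $d=1$ this is $j=0$.
\end{example}

\begin{remark}
The grid $V=\{1,\dots,d_0\}^k$ has $b(V)=d_0^k$ and $H_V(d_0)\le\binom{d_0+k}{k}$. Letting $d_0\to\infty$, we see that the constant $2^k(k+1)!$ of Theorem \ref{thm:hilbert} cannot be lowered below $k!$. We do not know whether the constant in Corollary \ref{cor:degree} can be lowered to $O(1)^k$.
\end{remark}

\subsection{Outline of the proofs}

We study a function $f$ on $\Zer(Q,\re^k)$, with $Q\ge0$, by doing Morse theory for $f+tQ$ on the ambient space and letting $t\to\infty$. The critical points are the intersections of the graph of $-\nabla f$ with the graph of $t\nabla Q$. The latter converges to a $k$-dimensional algebraic cycle in $\co^k\times\co^k$. If we subtract a generic linear function from $f$, then only the components of this cycle that lie entirely over the Zariski closure of the \emph{real} zero set contribute to the topology. We discard the others, and this is how the real dimension enters.

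The cycle that remains can take the place of the zero section when the next equation is imposed. We keep track only of its $k+1$ multidegrees and never of its equations. So no Jacobian minors are formed, and the degrees do not grow. The family $\cP$ is treated in the same way, with logarithmic terms in place of $tQ$.

For Theorem \ref{thm:hilbert} we take for $Q$ a generic positive definite quadratic form in all the polynomials of degree at most $d_0$ that vanish on $V$. When $H_V(d_0)$ is small, the solutions away from $V$ of a suitable critical point system use up almost all of its B\'ezout number, and little is left for the cycle.

\subsection{Connection to prior work}

Bounding Betti numbers by counting critical points with B\'ezout's theorem is the method of \cite{Milnor,Thom}. Limits of rescaled graphs go back to MacPherson \cite{MacPherson}. Our cycles are an elementary substitute for the characteristic cycles and microlocal Morse inequalities of \cite{KS}, and the operations on them are modelled on the limit formula of Schmid and Vilonen \cite{SV}. None of that theory is used in the proofs. Over algebraically closed fields, characteristic cycles have recently been used for asymptotic Betti number bounds \cite{PZZ}. Logarithmic Morse functions on complements of hypersurfaces, with a generating function for the number of critical points, appear in \cite{BSW} and the work cited there. Lemma \ref{lem:Q} passes to leading monomials and compares a volume with a number of lattice points, in the spirit of Lech's inequality between multiplicity and colength \cite{Lech}.

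Section \ref{sec:prelim} contains the topology and intersection theory that we need. The theorems are proved in Section \ref{sec:proofs} and applied in Section \ref{sec:app}.

\section{Certain preliminaries}\label{sec:prelim}

\subsection{Reduction to the real numbers}

Fix $k$, the number of polynomials and the bounds on their degrees. Apply Hardt's triviality theorem \cite[Section 9.3]{BCR} over the real algebraic numbers. It partitions the space of coefficients into finitely many semi-algebraic sets, over each of which all the varieties and realizations in question form trivial families. We may assume that $H_V(d_0)$ is constant on each part, since $H_V(d_0)\le h$ is a first order condition on the coefficients. The trivializations extend to every real closed field, and extension preserves dimensions and Betti numbers \cite[Chapters 5 and 6]{BPRbook}. Every part has a real algebraic point. Hence it suffices to prove Theorems \ref{thm:main} and \ref{thm:hilbert} for $\R=\re$, and we assume this from now on.

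\subsection{Topological facts}

For a compact set $K\subset\re^k$, not necessarily semi-algebraic, $b(K)$ denotes the total dimension of its \v{C}ech cohomology. This agrees with the earlier definition when $K$ is semi-algebraic. If $K_1\supset K_2\supset\cdots$ are compact, the \v{C}ech cohomology of their intersection is the direct limit of their cohomologies. Therefore
\begin{equation}\label{eq:cech}
b\Bigl(\bigcap_nK_n\Bigr)\le\liminf_{n\to\infty}b(K_n).
\end{equation}

We use two standard consequences of the triangulation theorems for semi-algebraic sets and functions \cite{BCR,BPRbook}.
\begin{enumerate}
\item[(T1)] Every semi-algebraic set $S$ has a compact semi-algebraic subset $A$ such that $A\hookrightarrow S$ is a homotopy equivalence.
\item[(T2)] If $g\ge0$ is a continuous semi-algebraic function on a compact semi-algebraic set, then $\{g=0\}\hookrightarrow\{g\le\eps\}$ is a homotopy equivalence for all small $\eps>0$.
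\end{enumerate}

\subsection{Cycles and their multidegrees}

\begin{notation}
Points of $\co^k\times\co^k$ are written $(x,\xi)$. A \emph{cycle} is a finite, possibly empty, sum $\Lambda=\sum m_ZZ$ of irreducible $k$-dimensional subvarieties of $\co^k\times\co^k$ with positive integer coefficients. Its support is $|\Lambda|$. The \emph{weight} of a point $z$ is $w_\Lambda(z)=\sum_{Z\ni z}m_Z$. For $0\le j\le k$, the \emph{multidegree} $\lambda_j(\Lambda)$ is the total weight of the points of $E\times F$, where $E,F\subset\co^k$ are general affine subspaces of codimensions $j$ and $k-j$.
\end{notation}

By Kleiman's theorem \cite{Kleiman}, a general $E\times F$ meets $|\Lambda|$ transversally in finitely many smooth points, and it misses any given subvariety of dimension less than $k$. The $\lambda_j(Z)$ are the usual multidegrees of the closure of $Z$ in $\PP^k\times\PP^k$. If $|\Lambda|\subset X\times\co^k$ for an algebraic set $X$, then $\lambda_j(\Lambda)=0$ for $j>\dim X$. The \emph{zero section} $\co^k\times\{0\}$ has $\lambda_k=1$ and $\lambda_j=0$ for $j<k$.

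Recall that an isolated common zero of $n$ holomorphic functions on a variety of pure dimension $n$ persists under small perturbations of the functions. Perturbing to general polynomials gives the following form of the B\'ezout inequality \cite{Fulton}.
\begin{enumerate}
\item[(B)] On an irreducible $k$-dimensional variety $Z$, a system of $j$ polynomials in $x$ of degrees at most $e_1,\dots,e_j$ and $k-j$ affine functions of $\xi$ has at most $e_1\cdots e_j\,\lambda_j(Z)$ isolated zeros.
\end{enumerate}

The next lemma is the classical reduction to the diagonal.

\begin{lemma}\label{lem:diag}
Let $Y$ be a quasi-projective variety of pure dimension $n$, and let $\alpha,\beta:Y\to\co^n$ be morphisms. Let $N_r$ be the cardinality of the finite set $\alpha^{-1}(F)\cap\beta^{-1}(F')$, for general affine subspaces $F,F'$ of codimensions $n-r$ and $r$. Then the equation $\alpha=\beta$ has at most $N_0+\cdots+N_n$ isolated solutions.
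\end{lemma}

\begin{proof}
Extend $(\alpha,\beta)$ to a morphism $\psi:\widetilde Y\to\PP^n\times\PP^n$, where $\widetilde Y$ is projective and contains $Y$ as a dense open set. The isolated solutions persist when we replace the diagonal by the graph of a general projective transformation close to the identity. This graph has class $\sum_rh_1^{n-r}h_2^r$, where $h_1,h_2$ are the hyperplane classes. By Kleiman's theorem its preimage consists of $\sum_r\deg\psi^*(h_1^{n-r}h_2^r)$ points. By the same theorem, the $r$-th summand equals $N_r$.
\end{proof}

\subsection{Shearing a cycle}

Let $G=(N/M)A$, where $N$ and $M\ne0$ are polynomials in $x$ and $A:\co^k\to\co^k$ is a polynomial map. The map $(x,\xi)\mapsto(x,\xi+G(x))$ is an automorphism of the open set $\{M\ne0\}$. We define $T_G\Lambda$ by restricting $\Lambda$ to this open set, applying the automorphism, and taking closures.

\begin{proposition}\label{prop:shear}
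Suppose that $\deg A\le e$, $\deg N+e\le q$ and $\deg M\le q$. Then, with the convention $0^0=1$,
\[
\lambda_i(T_G\Lambda)\le\lambda_i(\Lambda)+\sum_{r=1}^{k-i}q\,e^{r-1}\lambda_{i+r}(\Lambda).
\]
In particular, if $G$ is a polynomial map of degree at most $e$, then
$\lambda_i(T_G\Lambda)\le\sum_{j\ge i}e^{j-i}\lambda_j(\Lambda)$.
\end{proposition}

\begin{proof}
We may assume that $\Lambda=Z$ is irreducible and not contained in $\{M=0\}$. Put $n=k-i$. Take a general affine subspace $E$ of codimension $i$, a general linear map $L:\co^k\to\co^n$ and a general point $y\in\co^n$. The variety $Y=Z\cap(E\times\co^k)\cap\{M\ne0\}$ is empty or of pure dimension $n$. The number $\lambda_i(T_GZ)$ counts the points of $Y$ at which
\[
\alpha=L\xi\qquad\text{and}\qquad\beta=y-LG(x)
\]
agree. So it suffices to bound the numbers $N_r$ of Lemma \ref{lem:diag}.

By (B), $N_0\le\lambda_i(Z)$. Let $r\ge1$. For general $F'$, the condition $\beta\in F'$ says that $G(x)$ lies in an affine subspace of codimension $r$ that misses the origin. Such a subspace has equations $l_1=1$, $l_2=\cdots=l_r=0$ with linear forms $l_1,\dots,l_r$. On $\{M\ne0\}$ the condition is therefore equivalent to
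\[
N\,l_1(A)-M=0,\qquad l_2(A)=\cdots=l_r(A)=0,
\]
because the first equation forces $N\ne0$. These are equations in $x$ of degrees at most $q,e,\dots,e$. We also have the $i$ affine equations of $E$, and $n-r$ affine equations in $\xi$ from $\alpha\in F$. The $N_r$ points are isolated zeros on $Z$ of the whole system, so $N_r\le qe^{r-1}\lambda_{i+r}(Z)$ by (B).

The last assertion is the case $N=M=1$, $q=e$.
\end{proof}

\subsection{Limits of cycles}\label{subsec:limit}

Given a cycle $\Lambda$ and a polynomial $Q$, put $\Lambda_t=T_{t\nabla Q}\Lambda$ for $t=1,2,\dots$. For a component $Z$ of $\Lambda$, let $\mathcal Z\subset\co\times\co^{2k}$ be the Zariski closure of
\[
\{(v,\,x,\,\xi+v^{-1}\nabla Q(x))\mid v\ne0,\ (x,\xi)\in Z\}.
\]
It is irreducible of dimension $k+1$, and its fibre over $v=1/t$ is $Z_t$. Let $Z_\infty$ be the divisor of the function $v$ on $\mathcal Z$. It is a cycle in $\co^{2k}$, possibly empty. Put $\Lambda_\infty=\sum m_ZZ_\infty$.

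\begin{lemma}\label{lem:limit}
The cycle $\Lambda_\infty$ has the following properties.
\begin{enumerate}
\item[(a)] If $z_n\in|\Lambda_{t_n}|$, $t_n\to\infty$ and $z_n\to z$, then $z\in|\Lambda_\infty|$.
\item[(b)] Let a $k$-dimensional complex submanifold $\Gamma$ meet $|\Lambda_\infty|$ transversally at a smooth point $z$. For every sufficiently small neighbourhood of $z$ and all large $t$, the set $\Gamma\cap|\Lambda_t|$ has finitely many points in that neighbourhood, and the intersection multiplicities of $\Gamma$ and $\Lambda_t$ at these points add up to $w_{\Lambda_\infty}(z)$. In particular, their weights in $\Lambda_t$ add up to at most $w_{\Lambda_\infty}(z)$.
\item[(c)] If $\deg Q\le e+1$, then $\lambda_i(\Lambda_\infty)\le\sum_{j\ge i}e^{j-i}\lambda_j(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because each $\mathcal Z$ is closed.

Part (b) is conservation of number (see \cite{Chirka,Fulton}). Let $g=(g_1,\dots,g_k)$ be local equations of $\Gamma$. If $z\notin|Z_\infty|$, then $Z$ contributes nothing, by (a). Otherwise $(v,g):\mathcal Z\to\co^{k+1}$ is a finite map germ at $(0,z)$. Cutting first by $v$ and using transversality, we find that its degree is $w_{Z_\infty}(z)$. For large $t$, the fibre over $(1/t,0)$ has this total multiplicity. Now sum over $Z$.

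For (c), choose $\Gamma=E\times F$ general with respect to $\Lambda_\infty$ and the countably many $\Lambda_t$. By (b), $\lambda_i(\Lambda_\infty)\le\lambda_i(\Lambda_t)$ for large $t$, and Proposition \ref{prop:shear} applies.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Cycles that control a real variety}

\begin{definition}
A \emph{test function} is a smooth function $f:U\to\re$ on an open set $U\subset\re^k$ with two properties:
\begin{enumerate}
\item $\nabla f$ is the restriction of a rational map that is regular on $U$;
\item the set $\{x\in U\mid f(x)-a\cdot x\le h\}$ is compact for all $a\in\re^k$ and $h\in\re$.
\end{enumerate}
A cycle $\Lambda$ \emph{controls} a real variety $V\subset\re^k$ if the following holds for every test function $f$. For all $a\in\re^k$ outside a set of measure zero and for all $h\in\re$, the set $K=\{x\in V\cap U\mid f(x)-a\cdot x\le h\}$ satisfies
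\begin{equation}\label{eq:control}
b(K)\le\sum_{x\in K}w_\Lambda\bigl(x,\,a-\nabla f(x)\bigr).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:base}
The zero section controls $\re^k$.
\end{lemma}

\begin{proof}
By Sard's theorem, $f(x)-a\cdot x$ is a Morse function for almost all $a$. The right side of \eqref{eq:control} counts its critical points in $K$. If $h$ is a regular value, \eqref{eq:control} is the Morse inequality. The critical values form a discrete set, so the remaining cases follow from \eqref{eq:cech}, applied to regular values decreasing to $h$.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:step}
Suppose that $\Lambda$ controls $V$. Let $Q$ be a real polynomial that is non-negative on $\re^k$, let $V'=V\cap\Zer(Q,\re^k)$, and let $X$ be the Zariski closure of $V'$ in $\co^k$. Let $\Lambda'$ consist of the components of $\Lambda_\infty$ that are contained in $X\times\co^k$, with their multiplicities. Then $\Lambda'$ controls $V'$, and $\lambda_j(\Lambda')=0$ for $j>\dim V'$.
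\end{proposition}

\begin{proof}
The complex dimension of $X$ equals the real dimension of $V'$, which gives the last assertion.

Let $f$ be a test function. Over the set in $\co^k$ where $\nabla f$ is regular, consider the map $(x,\xi)\mapsto\xi+\nabla f(x)$. Its fibre $\Gamma_a$ over $a$ is the graph of $a-\nabla f$. For almost all $a\in\re^k$:
\begin{enumerate}
\item[(i)] $\Gamma_a$ meets $|\Lambda_\infty|$ transversally in finitely many smooth points;
\item[(ii)] $\Gamma_a$ misses $Z\cap(X\times\co^k)$ for each component $Z$ of $\Lambda_\infty$ not in $\Lambda'$;
\item[(iii)] \eqref{eq:control} holds for $\Lambda$, $V$, all $h$ and each of the test functions $f+tQ$, $t=1,2,\dots$.
\end{enumerate}
Indeed, the sets in (ii) and the singular locus of $|\Lambda_\infty|$ have dimension less than $k$. By this and generic smoothness, (i) and (ii) hold outside a proper algebraic subset of $\co^k$, whose real points have measure zero. Condition (iii) excludes countably many sets of measure zero.

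Fix such an $a$ and any $h$. The compact sets
\[
K_t=\{x\in V\cap U\mid f(x)+tQ(x)-a\cdot x\le h\}
\]
decrease, and their intersection is $K'=\{x\in V'\cap U\mid f(x)-a\cdot x\le h\}$. Write $z(x)=(x,a-\nabla f(x))$. By (iii),
\begin{equation}\label{eq:Kt}
b(K_t)\le\sum_{x\in K_t}w_\Lambda\bigl(x,\,a-\nabla f(x)-t\nabla Q(x)\bigr)=\sum_{x\in K_t}w_{\Lambda_t}(z(x)).
\end{equation}
The points $z(x)$ that contribute to the last sum lie in the compact set $z(K_1)$. By Lemma \ref{lem:limit}(a), as $t\to\infty$ they can accumulate only on $z(K')\cap|\Lambda_\infty|$. This set is finite by (i), and for large $t$ all the contributing points lie in any prescribed neighbourhood of it. Hence \eqref{eq:cech}, \eqref{eq:Kt} and Lemma \ref{lem:limit}(b) give
\[
b(K')\le\liminf_{t\to\infty}b(K_t)\le\sum_{x\in K'}w_{\Lambda_\infty}(z(x)).
\]
Since $K'\subset X$, condition (ii) shows that $w_{\Lambda_\infty}(z(x))=w_{\Lambda'}(z(x))$ for all $x\in K'$.
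\end{proof}

\subsection{Sign conditions}

\begin{proposition}\label{prop:sign}
If $\Lambda$ controls $V$, then $\BB(\cP,V)\le\sum_{j=0}^kc_j(\cP)\,\lambda_j(\Lambda)$.
\end{proposition}

\begin{proof}
Let $\eps>0$ be so small that no $P^2-\eps^2$ is the zero polynomial. For a sign condition $\sigma$, let $U_\sigma\subset\re^k$ be the open set on which $|P|<\eps$ whenever $\sigma(P)=0$, and $\sigma(P)P>\eps$ whenever $\sigma(P)\ne0$. These sets are pairwise disjoint. On $U_\sigma$ put
\[
f_\sigma=\frac{|x|^2}{2}-\sum_{\sigma(P)\ne0}\log(P^2-\eps^2)-\sum_{\sigma(P)=0}\log\Bigl(1-\frac{P^2}{\eps^2}\Bigr).
\]
For every $a$, the function $f_\sigma-a\cdot x$ tends to $+\infty$ at the boundary of $U_\sigma$ and at infinity. Moreover $\nabla f_\sigma$ is given by a rational map that does not depend on $\sigma$, namely
\[
G=x+\sum_{P\in\cP}G_P,\qquad G_P=\frac{-2P}{P^2-\eps^2}\,\nabla P.
\]
Thus $f_\sigma$ is a test function.

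We claim that there is a number $h_\sigma$ such that, for all small $\eps$ and all $|a|\le1$, the set $K_\sigma=\{x\in V\cap U_\sigma\mid f_\sigma(x)-a\cdot x\le h_\sigma\}$ satisfies
\begin{equation}\label{eq:sandwich}
b(\RR(\sigma,V))\le b(K_\sigma).
\end{equation}
Let $S=\RR(\sigma,V)$ and choose $A\subset S$ as in (T1). On $A$ the last sum in $f_\sigma$ vanishes, and the polynomials with $\sigma(P)\ne0$ are bounded away from zero. So we can choose $h_\sigma$ such that $A\subset K_\sigma$ for all small $\eps$ and all $|a|\le1$. On $K_\sigma$ we have
\[
\frac{|x|^2}{2}-|x|-\sum_{\sigma(P)\ne0}\log P^2\le h_\sigma .
\]
Hence there are $\rho,\eta>0$, independent of $\eps$ and $a$, such that $K_\sigma$ is contained in
\[
C_\eps=\{x\in V\mid |x|\le\rho,\ \ \sigma(P)P\ge\eta\text{ if }\sigma(P)\ne0,\ \ |P|\le\eps\text{ if }\sigma(P)=0\}.
\]
We have $A\subset C_0\subset S$, so the restriction $\HH^*(C_0)\to\HH^*(A)$ is onto. By (T2), $\HH^*(C_\eps)\to\HH^*(A)$ is also onto for small $\eps$. This map factors through $\HH^*(K_\sigma)$, which proves \eqref{eq:sandwich}.

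Fix an $\eps$ that works for every $\sigma$. Let $\Lambda^*$ be obtained from $\Lambda$ by applying, one after another, the shears by the maps $G_P$ and by the identity map $x\mapsto x$. For almost all $a$ in the unit ball, \eqref{eq:sandwich} and \eqref{eq:control} give
\[
\BB(\cP,V)\le\sum_\sigma\sum_{x\in U_\sigma}w_\Lambda(x,a-G(x))
\le\sum_{x\in\co^k}w_{\Lambda^*}(x,a)=\lambda_0(\Lambda^*).
\]
Proposition \ref{prop:shear} applies to $G_P$ with $e=d_P-1$ and $q=2d_P$, and to the identity map with $e=q=1$. Each application bounds the new $\lambda_i$ by $\sum_r\gamma_r\lambda_{i+r}$, where $\sum_r\gamma_rz^r=1+qz/(1-ez)$. Composing these estimates multiplies the series, and the product of all the series is \eqref{eq:c}. Therefore $\lambda_0(\Lambda^*)\le\sum_jc_j\lambda_j(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda^{(0)}$ be the zero section, which controls $V_0=\re^k$ by Lemma \ref{lem:base}. Apply Proposition \ref{prop:step} successively with $Q=\sum_{F\in\cQ_i}F^2$, for $i=1,\dots,\ell$. We obtain cycles $\Lambda^{(i)}$ controlling $V_i$, with $\lambda_j(\Lambda^{(i)})=0$ for $j>k_i$. By Lemma \ref{lem:limit}(c),
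\[
\lambda_j(\Lambda^{(i)})\le\sum_{j'\ge j}(2d_i-1)^{j'-j}\lambda_{j'}(\Lambda^{(i-1)}).
\]
By induction, $\lambda_j(\Lambda^{(\ell)})\le\sum_{\tau:\,\tau_\ell=j}\prod_i(2d_i-1)^{\tau_{i-1}-\tau_i}$. Proposition \ref{prop:sign} now gives \eqref{eq:exact}.

We deduce \eqref{eq:simple}. If $i<\ell$ and $k_i=k_{i-1}$, we can merge $\cQ_i$ into $\cQ_{i+1}$ without changing $V_\ell$ or the right side of \eqref{eq:simple}. So we may assume that $k_0>\cdots>k_{\ell-1}$, and then $\ell-1\le k$. The number of sequences $\tau$ with $\tau_\ell=j$ is at most $\binom{k-j+\ell-1}{\ell-1}\le4^k$. Since $d_i\le d_{i+1}$ and $\tau_i\le k_i$, each of them satisfies
\[
\prod_{i=1}^\ell(2d_i-1)^{\tau_{i-1}-\tau_i}
\le2^kd_1^kd_\ell^{-j}\prod_{i=1}^{\ell-1}\Bigl(\frac{d_{i+1}}{d_i}\Bigr)^{\tau_i}
\le2^k\Delta\,d_\ell^{k_\ell-j}.
\]
Together with \eqref{eq:cbound}, this gives \eqref{eq:simple}.
\end{proof}

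\subsection{The bound in terms of the Hilbert function}

A solution of $k$ equations in $k$ unknowns is \emph{non-degenerate} if the Jacobian determinant does not vanish there. For a polynomial $F$ and a face $\Phi$ of its Newton polytope, $F^\Phi$ denotes the sum of the terms of $F$ with exponents in $\Phi$.

We use the Kouchnirenko--Bernstein theorem \cite{Bernstein} in the following form. Let $F_1,\dots,F_k$ have the same $k$-dimensional Newton polytope $\Pi$, and suppose that $F_1^\Phi,\dots,F_k^\Phi$ have no common zero in $(\co^*)^k$ for any proper face $\Phi$. Then $F_1,\dots,F_k$ have exactly $k!\vol\Pi$ common zeros in $(\co^*)^k$, counted with multiplicity.

\begin{lemma}\label{lem:Q}
Let $W\ne0$ be a subspace of codimension $H$ in the space of real polynomials of degree at most $m$. There are a point $u\in\co^k$ and a polynomial $Q$, equal to a positive definite quadratic form in a basis of $W$, such that the system
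\begin{equation}\label{eq:log}
x_i\,\partial_iQ-u_iQ=0,\qquad i=1,\dots,k,
\end{equation}
has at least $(2m)^k-2^k(k+1)!\,H$ non-degenerate solutions in $\co^k$ with $Q\ne0$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{\alpha\in\re_{\ge0}^k\mid\sum_i\alpha_i\le m\}$. Choose $\omega\in\Z^k$ such that $\alpha\mapsto\omega\cdot\alpha$ is injective on $\Sigma\cap\Z^k$. By Gaussian elimination, $W$ has a basis $(F_\alpha)_{\alpha\in B}$ in which $F_\alpha$ is $x^\alpha$ plus terms of smaller $\omega$-weight. The set $B$ omits exactly $H$ lattice points of $\Sigma$.

In the unimodular coordinates $y_i=\alpha_1+\cdots+\alpha_i$ we have $\Sigma=\{0\le y_1\le\cdots\le y_k\le m\}$. The hyperplanes $y_i\in\Z$ and $y_i-y_j\in\Z$ cut $\re^k$ into lattice simplices of volume $1/k!$, and $\Sigma$ is a union of $m^k$ of them. This triangulation is invariant under integer translations and has $k!$ simplices in each unit cube, so every lattice point is a vertex of $(k+1)!$ simplices. Hence at least $m^k-(k+1)!\,H$ simplices have all their vertices in $B$. With $\Pi=\conv(B+B)=2\conv B$, we get
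\[
N:=k!\vol\Pi\ge(2m)^k-2^k(k+1)!\,H.
\]
We may assume that $N>0$, and we shall find $N$ solutions.

Let $q_0$ be a general complex quadratic form in $\#B$ variables. Then $Q_0=q_0((x^\alpha)_{\alpha\in B})$ is a general polynomial with support $B+B$. By Bertini's theorem, $Q_0^\Phi$ has no singular zero in $(\co^*)^k$ for any face $\Phi$ of $\Pi$, including $\Pi$ itself. Choose $u\in\co^k$ with no integer coordinate, outside the complex affine hulls of the facets of $\Pi$, and a regular value of the map $(x_i\partial_iQ_0/Q_0)_i$ on $\{Q_0\ne0\}$.

Each polynomial $x_i\partial_iQ_0-u_iQ_0$ has Newton polytope $\Pi$. A proper face $\Phi$ lies in a hyperplane $\{\nu\cdot\alpha=h\}$ with $\nu\cdot u\ne h$, and
\[
\sum_i\nu_i\bigl(x_i\partial_iQ_0^\Phi-u_iQ_0^\Phi\bigr)=(h-\nu\cdot u)\,Q_0^\Phi .
\]
A zero of the face system in $(\co^*)^k$ would thus be a singular zero of $Q_0^\Phi$, so there is none. Hence \eqref{eq:log} for $Q_0$ has $N$ solutions in $(\co^*)^k$, counted with multiplicity. None of them is a zero of $Q_0$, since such a zero would be singular. By the choice of $u$ they are all non-degenerate.

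As $t\to\infty$, the polynomial $t^{-\omega\cdot\alpha}F_\alpha(t^{\omega_1}x_1,\dots,t^{\omega_k}x_k)$ tends to $x^\alpha$. So for large $t$ the $N$ solutions persist when these polynomials replace the monomials $x^\alpha$ in $Q_0$. The operators $x_i\partial_i$ commute with rescaling the variables. Hence there is a complex quadratic form $q$ such that \eqref{eq:log} for $Q=q((F_\alpha)_\alpha)$ has at least $N$ non-degenerate solutions with $Q\ne0$. The set of such $q$ is constructible and open in the Euclidean topology, so it contains a non-empty Zariski open set. Real positive definite forms are Zariski dense, so it contains one of them.
\end{proof}

\begin{proposition}\label{prop:hilbert}
Let $V\subset\re^k$ be defined by polynomials of degree at most $m$, where $m\ge1$. Then $V$ is controlled by a cycle $\Lambda'$ with $\lambda_j(\Lambda')=0$ for $j>\dim V$ and
\[
(2m-1)^j\lambda_j(\Lambda')\le2^k(k+1)!\,H_V(m)\qquad\text{for all }j.
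\]
\end{proposition}

\begin{proof}
If $V=\re^k$, the zero section will do, because $H_V(m)\ge m^k/k!$. Otherwise apply Lemma \ref{lem:Q} to the space of polynomials of degree at most $m$ that vanish on $V$, whose codimension is $H_V(m)$. We obtain $u$, a polynomial $Q\ge0$ with $\Zer(Q,\re^k)=V$, and
\begin{equation}\label{eq:N}
N\ge(2m)^k-2^k(k+1)!\,H_V(m)
\end{equation}
non-degenerate solutions of \eqref{eq:log} with $Q\ne0$. Let $\Lambda'$ be the cycle given by Proposition \ref{prop:step} for the zero section and this $Q$. Here $\Lambda_t$ is the graph of $t\nabla Q$. Put $e=2m-1$ and fix $j$. We shall construct $k$ equations of degree at most $2m$ with at least $N+e^j\lambda_j(\Lambda')$ isolated solutions, counted with multiplicity.

\emph{Step 1: a graph that meets $\Lambda'$ often.}
Let each of $g_1,\dots,g_j$ be a product of $e$ general affine functions of $x$, and let $l_1,\dots,l_k$ be general affine functions of $\xi$. Consider the equations
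\[
g_r(x)=\eta\,l_r(\xi)\quad(r\le j),\qquad l_r(\xi)=0\quad(r>j).
\]
For $\eta=0$ they define a union of $e^j$ general subspaces $E\times F$, no two of which meet on $|\Lambda_\infty|$. So their solutions on $|\Lambda'|$ are transversal intersections at smooth points of $|\Lambda_\infty|$, of total weight $e^j\lambda_j(\Lambda')$. These intersections persist, on the same components, for a small $\eta\ne0$. For such an $\eta$ the equations define the graph $\Gamma$ of a polynomial map $G$ of degree at most $e$. Thus $\Gamma$ meets $|\Lambda_\infty|$ transversally at distinct smooth points $z_\nu=(y_\nu,G(y_\nu))\in|\Lambda'|$ with
\begin{equation}\label{eq:weights}
\sum_\nu w_{\Lambda_\infty}(z_\nu)=e^j\lambda_j(\Lambda').
\end{equation}
Each $y_\nu$ lies in the Zariski closure of $V$, so $Q(y_\nu)=0$.

\emph{Step 2: small balls around the points $y_\nu$.}
Choose a small $\rho\in\co^k$ such that no $y_\nu$ lies on a hyperplane $x_i=\rho_i$, and such that
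\begin{equation}\label{eq:shift}
(x_i-\rho_i)\,\partial_iQ-u_iQ=0,\qquad i=1,\dots,k,
\end{equation}
still has $N$ non-degenerate solutions with $Q\ne0$. Put $\phi(x)=(u_i/(x_i-\rho_i))_i$. Take disjoint closed balls $D_\nu\subset\co^k$ centred at the $y_\nu$ that avoid these hyperplanes and these $N$ solutions. Take them so small that $z_\nu$ is the only point of $\Gamma\cap|\Lambda_\infty|$ over $D_\nu$.

By the {\L}ojasiewicz gradient inequality \cite{Loj}, there are $0<\theta<1$ and $C>0$ such that
\begin{equation}\label{eq:loj}
|Q|^\theta\le C\,|\nabla Q|
\end{equation}
near each $y_\nu$. Since $Q(y_\nu)=0$, we may shrink the balls so that both \eqref{eq:loj} and $|Q\phi|\le\frac12|\nabla Q|$ hold on them.

\emph{Step 3: a homotopy.}
We claim that for large $t$ none of the maps
\[
\Psi_{t,\mu}=t(\nabla Q-\mu Q\phi)-G,\qquad0\le\mu\le1,
\]
vanishes anywhere on $\partial D_\nu$. Otherwise $\Psi_{t_n,\mu_n}(x_n)=0$ along a sequence with $t_n\to\infty$ and $x_n\to x^*$ in $\partial D_\nu$. Then $t_n|\nabla Q(x_n)|\le2|G(x_n)|$ is bounded. By \eqref{eq:loj}, $Q(x_n)=O(t_n^{-1/\theta})$, so $t_nQ(x_n)\to0$. Hence $t_n\nabla Q(x_n)\to G(x^*)$, and $(x^*,G(x^*))\in|\Lambda_\infty|$ by Lemma \ref{lem:limit}(a). This contradicts the choice of $D_\nu$.

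A holomorphic map $D_\nu\to\co^k$ with no zero on the boundary has finitely many zeros, and their total multiplicity is its topological degree. So for large $t$, the maps $\Psi_{t,1}$ and $\Psi_{t,0}=t\nabla Q-G$ have equally many zeros in $D_\nu$. By Lemma \ref{lem:limit}(b), this number is at least $w_{\Lambda_\infty}(z_\nu)$.

\emph{Step 4: the count.}
On the balls, the equation $\Psi_{t,1}=0$ differs only by invertible factors from the system
\[
(x_i-\rho_i)\,\partial_iQ-u_iQ-t^{-1}(x_i-\rho_i)\,G_i=0,\qquad i=1,\dots,k,
\]
whose equations have degree at most $2m$. For large $t$ this system is a small perturbation of \eqref{eq:shift}, so it also has $N$ non-degenerate solutions outside the balls. By B\'ezout's theorem its isolated solutions have total multiplicity at most $(2m)^k$. With \eqref{eq:weights}, this gives
\[
N+e^j\lambda_j(\Lambda')\le(2m)^k,
\]
and \eqref{eq:N} completes the proof.
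\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
Apply Proposition \ref{prop:sign} to the cycle of Proposition \ref{prop:hilbert} with $m=d_0$. For the last assertion, note that $c_j(\emptyset)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Let $X\supset V$ be the given algebraic set. Chardin's bound \cite{Chardin}, summed over the irreducible components of $X$, is the first inequality in
\begin{equation}\label{eq:chardin}
H_X(m)\le D\binom{m+p}{p}\le(p+1)D\,m^p\qquad(m\ge1).
\end{equation}
Here $H_X$ is defined with complex coefficients. Real polynomials that are linearly independent on $V$ remain so over $\C$, so $H_V(m)\le H_X(m)$. Now apply Theorem \ref{thm:hilbert} with $k'=p$, and use \eqref{eq:cbound}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The conjecture of Basu and Sombra}

For an irreducible variety $X\subset\co^k$, let $\delta(X)$ be the least $\delta\ge1$ such that $X$ is an irreducible component of an algebraic set defined by polynomials of degree at most $\delta$. The following statement, with $b_0$ in place of $b$, is \cite[Conjecture 2.10]{BS}. Walsh's variant \cite[Theorems 1.4 and 1.5]{Walsh} concerns connected components only. It also controls the degree of $Y$, which we do not.

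\begin{corollary}
Let $X\subset\co^k$ be irreducible and let $m\ge\delta(X)$. There is an algebraic set $Y$ with $X$ as an irreducible component such that, for every real polynomial $P$ of degree at most $m$, the set $V=Y\cap\re^k$ satisfies
\[
b(V\cap\{P\ne0\})+b(V\cap\{P=0\})=O_k\bigl(\deg(X)\,m^{\dim X}\bigr).
\]
\end{corollary}

\begin{proof}
Let $Y$ be the zero set of all the polynomials of degree at most $m$ that vanish on $X$. Since $m\ge\delta(X)$, the variety $X$ is a component of $Y$. The real and imaginary parts of these polynomials define $V$, and $H_V(m)\le H_Y(m)=H_X(m)$. Apply \eqref{eq:chardin} and Theorem \ref{thm:hilbert} with $\cP=\{P\}$, $d=d_0=m$ and $k'=k$.
\end{proof}

\subsection{A bound independent of the ambient dimension}

Bounds of order $D^{p+1}$ are known for the total Betti number of a non-singular projective variety \cite{LV}, and for $b_0$ under a hypothesis on the local real dimension \cite{BP}. The next corollary covers all Betti numbers and arbitrary singularities. We make no claim that its constant is sharp.

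\begin{corollary}
If $X\subset\co^k$ is an algebraic set of pure dimension $p$ and degree $D$, then
\[
b(X\cap\re^k)\le(p+1)^2\,2^{2p+1}(2p+2)!\;D^{p+1}.
\]
\end{corollary}

\begin{proof}
Suppose that $k>2p+1$, and let $X^*$ be the complex conjugate of $X$. A general real linear map $\pi:\co^k\to\co^{2p+1}$ is finite and injective on $X\cup X^*$. If $x\in X$ and $\pi(x)$ is real, then $\pi(x)=\pi(\bar x)$, so $x$ is real. Thus $\pi$ maps $X\cap\re^k$ homeomorphically onto $\pi(X)\cap\re^{2p+1}$, and $\pi(X)$ has pure dimension $p$ and degree at most $D$. We may therefore assume that $k\le2p+1$. The set $X$ is defined by polynomials of degree at most $D$ \cite[Proposition 3]{Heintz}, and hence so is $X\cap\re^k$. Apply Theorem \ref{thm:hilbert} and \eqref{eq:chardin} with $d_0=m=D$.
\end{proof}

\subsection{Closed semi-algebraic subsets of a variety}

The decomposition in the next proof follows \cite[Chapter 7]{BPRbook}.

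\begin{corollary}
Let $S$ be a closed subset of a real variety $V\subset\re^k$ that is a union of realizations $\RR(\sigma,V)$. Then \eqref{eq:simple} and the bound of Corollary \ref{cor:degree} hold for $b(S)$, under the respective hypotheses on $V$, with $s$ and $d$ replaced by $5s+1$ and $2d$.
\end{corollary}

\begin{proof}
For large $r$, the compact set $S\cap\{|x|^2\le r\}$ is homotopy equivalent to $S$. Let $K$ be any compact semi-algebraic set and $P$ a polynomial. Cover $K$ by $\{|P|\le\eps\}$ and $\{|P|\ge\eps\}$. The Mayer--Vietoris sequence, (T2) and Hardt's theorem show that for small $\eps>0$, the number $b(K)$ is at most the sum of the total Betti numbers of the five subsets of $K$ defined by
\[
P=0,\qquad P=\eps,\qquad P=-\eps,\qquad P\ge2\eps,\qquad P\le-2\eps .
\]
Start from $S\cap\{|x|^2\le r\}$ and apply this to each $P\in\cP$ in turn, with a suitable $\eps_P$. The conditions defining a final piece determine the signs of $\cP$. So each non-empty piece is the whole subset of $V\cap\{|x|^2\le r\}$ defined by these conditions.

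Relax each weak inequality by a small $\eta>0$ and make it strict. By (T2), this does not decrease the Betti numbers of a piece. The resulting sets are the realizations on $V$ of distinct sign conditions on
\[
\cP'=\{P,\ P\pm\eps_P,\ P\pm(2\eps_P-\eta)\mid P\in\cP\}\cup\{|x|^2-r-\eta\}.
\]
Hence $b(S)\le\BB(\cP',V)$.
\end{proof}

\end{document}
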